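# Decidability properties for CHR with a propagation history

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when termination is decidable for Constraint Handling Rules without function symbols under the theoretical semantics, in which a propagation history prevents a rule from firing twice on the same constraints. We prove that the existence of an infinite computation is decidable for range-restricted programs, which answers a question of Gabbrielli, Mauro, Meo and Sneyers. The problem is 2EXPSPACE-complete, and EXPSPACE-complete for bounded arity. More generally, for programs whose variable graphs stay in a given subgraph-closed class, it is decidable exactly when the class excludes a path. The existence of a terminating computation behaves in the opposite way. It is decidable for range-restricted programs without the history, but with the history a single two-headed propagation rule makes it undecidable, even when constraints have no arguments. In fact, propositional CHR computes every partial computable function, with no wrong answers and no dead ends.

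## 1 Introduction

Constraint Handling Rules (CHR) (Frühwirth 1998) is a language in which guarded rules rewrite a multiset of constraints. Its propagation rules add constraints without removing any. Under the abstract semantics $\omega_o$, a propagation rule that can fire once can fire forever. The theoretical semantics $\omega_t$ (Abdennadher 1997; Duck et al. 2004) therefore keeps a *propagation history*, and lets a rule fire only once on each tuple of constraints. Implementations refine $\omega_t$, and termination analysis of propagation rules is based on it.

CHR is Turing complete even without function symbols (Sneyers 2008; Di Giusto et al. 2009). Gabbrielli et al. (2010) found two restrictions of this language, denoted by CHR($C$), that have decidable properties. For single-headed programs one can decide *convergence*, the existence of a terminating computation. For range-restricted programs one can decide *divergence*, the existence of an infinite computation. The second result was proved only for $\omega_o$, and the case of $\omega_t$ was left open. The difficulty is that a history is an unbounded hypergraph on the constraints of the store, and these hypergraphs are not well-quasi-ordered by embedding. The same authors conjectured that the range-restricted language, under $\omega_o$, cannot encode Turing machines even weakly, that is, through convergence.

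We settle both questions and find the decidability boundary around them.

1. The history can be eliminated when deciding divergence. As a consequence, divergence under $\omega_t$ is decidable whenever the variables of the reachable configurations are not linked into arbitrarily long paths. This covers all range-restricted programs, and no weaker subgraph-closed condition suffices (Section 3).
2. For range-restricted CHR($C$), divergence is 2EXPSPACE-complete under both semantics, and EXPSPACE-complete for bounded arity. For propositional programs, termination for all goals under $\omega_t$ is decidable in polynomial time (Section 4).
3. The history cannot be eliminated when deciding convergence. The conjecture is true for $\omega_o$ and false for $\omega_t$, where already propositional CHR computes all partial computable functions. Undecidability begins with one propagation rule with two heads (Section 5).

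Earlier work is discussed in Section 6.

## 2 Syntax and semantics

A *constraint* is a CHR constraint $c(t_1,\dots,t_k)$ or an equation $s=t$, interpreted by syntactic unification. A *goal* is a finite multiset of constraints. A program is a finite set of rules

$$r\ @\ H^k\setminus H^h\iff g\mid B .$$

The *head* $H^kH^h$ is a nonempty sequence of CHR constraints, the guard $g$ is a conjunction of equations, and the body $B$ is a goal. If $H^h$ is empty, $r$ is a *propagation* rule, written $H^k\Longrightarrow g\mid B$. Otherwise we call $r$ *consuming*. Empty guards and empty $H^k$ are omitted, and $\mathit{true}$ is the empty body. We write $+$ for multiset union.

**CHR dialects.** CHR($F$) is the language above. CHR($C$) is its restriction to terms that are variables or constants. A program is *range-restricted* if every variable of a rule occurs in its head. A CHR($C$) program is *propositional* if it has no variables and all its CHR constraints have arity zero.

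**Operational semantics of CHR.** We keep the built-in store in solved form, by applying unifiers to the configuration. A configuration is then either $\mathit{fail}$ or a triple $\langle G,S,T\rangle$. Here $G$ is a goal, the store $S$ is a set of CHR constraints $c\#i$ with distinct identifiers $i$, and $T$ is the history.

A sequence $c_1,\dots,c_m$ *matches* a renamed-apart rule $r$ if some substitution $\theta$ for the variables of $r$ maps the head to this sequence and turns every guard equation into an identity. An *instance* in $S$ is a tuple $\tau=(r,i_1,\dots,i_m)$ such that $c_1\#i_1,\dots,c_m\#i_m$ are distinct elements of $S$ and $c_1,\dots,c_m$ matches $r$. The *body of $\tau$* is the body of $r$, with the head variables instantiated by $\theta$ and the other variables fresh. The transitions of $\omega_t$ are as follows.

- **Solve.** Remove an equation from $G$. If it has no unifier, move to $\mathit{fail}$. Otherwise apply an idempotent most general unifier (mgu) to $G$ and $S$.
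- **Introduce.** Move a CHR constraint from $G$ to $S$, giving it an identifier never used before.
- **Apply.** Choose an instance $\tau\notin T$. Add its body to $G$ and delete the constraints matched by $H^h$. If its rule is a propagation rule, add $\tau$ to $T$.

The semantics $\omega_o$ is obtained by dropping $T$. Unless stated otherwise, we use $\omega_t$.

Computations for $G$ start in $\langle G,\emptyset,\emptyset\rangle$. A configuration is *final* if it has no successor; in particular $\mathit{fail}$ is final. A goal *diverges* if it has an infinite computation, and *converges* if it can reach a final configuration. A computable encoding of Turing machines with input as programs with goals is *termination preserving* if the machine halts exactly when the goal does not diverge. It is *weak termination preserving* if the machine halts exactly when the goal converges.

The following facts are immediate from the definitions.

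> $(*)$ Whether a tuple is an instance, and what its body is, depend only on its rule and the constraints it names. When a substitution $\sigma$ is applied to the store, instances remain instances and $\sigma$ is applied to their bodies. Hence, in a reachable configuration, every tuple of $T$ whose identifiers are all in the store is an instance.

## 3 CHR with a propagation history

Consider the rule $a,b\Longrightarrow c$. On a store of $a$'s and $b$'s, the history can be any bipartite graph. However, firing this rule only adds to the goal, where the result can wait. So a computation that is to run forever loses nothing by firing it at once. Introducing an $a$ then simply adds one $c$ for each stored $b$, and no history is needed. We first make this precise for all of CHR($F$).

### 3.1 Some preparatory results

A *state* is a pair $(G,S)$ of a goal and a multiset of CHR constraints, taken up to renaming of variables. We treat the occurrences in $S$ as distinct, and write $\mathrm{Pr}(S)$ for the set of instances of propagation rules in $S$.

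**Definition 3.1 (Eager system).** The relation $\leadsto$ on states has three kinds of steps.

1. $(G+\{s=t\},S)\leadsto(G\sigma+N,S\sigma)$, where $\sigma$ is an idempotent mgu of $s$ and $t$, and $N$ is the sum of the bodies of $\mathrm{Pr}(S\sigma)\setminus\mathrm{Pr}(S)$.
2. $(G+\{c\},S)\leadsto(G+N,S+\{c\})$, where $c$ is a CHR constraint and $N$ is the sum of the bodies of $\mathrm{Pr}(S+\{c\})\setminus\mathrm{Pr}(S)$.
3. An instance of a consuming rule is fired as in **Apply**.

We write $(G,S)\sqsubseteq(G',S')$ if $G\rho\subseteq G'$ and $S\rho\subseteq S'$, as multisets, for some injective renaming $\rho$.

**Lemma 3.2.** *If $a\sqsubseteq b$ and $a\leadsto a'$, then $b\leadsto b'$ for some $b'\sqsupseteq a'$.*

*Proof.* Rename $a$ so that it is contained in $b$. Perform the same step in $b$, with the same mgu in case 1. By $(*)$, an instance in the store of $a$ is an instance in the store of $b$, and an instance that is new after the step from $a$ is also new after the step from $b$. So every body added in $a$ is added in $b$, and we may choose the same fresh variables. ∎

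**Theorem 3.3 (Elimination of the history).** *In a CHR($F$) program, $G$ diverges if and only if $(G,\emptyset)$ has an infinite $\leadsto$-run. Moreover, every state reachable from $(G,\emptyset)$ consists of the goal and the store of a reachable configuration.*

*Proof.* For a reachable configuration $\kappa=\langle G',S,T\rangle$, call the instances in $\mathrm{Pr}(S)\setminus T$ *pending*. Let $\pi(\kappa)$ be the state obtained by adding their bodies to $G'$ and forgetting $T$ and the identifiers. Consider a transition $\kappa\to\kappa'\neq\mathit{fail}$.

(i) If it fires a propagation rule, then $\pi(\kappa')=\pi(\kappa)$ and the number of pending instances drops by one.

(ii) If it is **Solve** or **Introduce**, then $\pi(\kappa)\leadsto\pi(\kappa')$. Indeed, by $(*)$ the pending instances stay pending, with the unifier applied to their bodies, and no new instance belongs to $T$. So the additional pending instances are exactly those that contribute to $N$ in Definition 3.1.

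(iii) If it fires a consuming rule, the same step gives $\pi(\kappa)\leadsto a$ with $\pi(\kappa')\sqsubseteq a$, since deleting constraints can only delete pending instances. If nothing is pending in $\kappa$, then $\pi(\kappa')=a$.

By (i), an infinite computation has infinitely many steps of kinds (ii) and (iii). Using Lemma 3.2, we follow these steps by $\leadsto$-steps while keeping the current state above $\pi(\kappa)$. This gives an infinite run.

Conversely, suppose that nothing is pending in $\kappa$, as is the case initially, and let $\pi(\kappa)\leadsto a$. The same step is possible from $\kappa$, and by (ii) and (iii) it gives a configuration with image $a$. Now fire all pending instances. By (i) we reach a configuration with image $a$ in which nothing is pending. Induction gives both remaining claims. ∎

### 3.2 Decidability of divergence

The *variable graph* of a configuration has as vertices the variables of its goal and store. Two variables are adjacent if they occur in a common constraint. For a class $\mathcal K$ of finite graphs, a program with a goal is a *$\mathcal K$-input* if all reachable non-failed configurations have their variable graph in $\mathcal K$, up to isomorphism.

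We use the following theorem of Ding (1992). Fix $k$ and a finite set of labels. In every infinite sequence of finite vertex-labelled graphs with no simple path on $k$ vertices, some graph embeds in a later one as a labelled induced subgraph.

**Theorem 3.4 (Decidability boundary).** *Let $\mathcal K$ be closed under subgraphs. There is an algorithm that decides divergence under $\omega_t$ for all $\mathcal K$-inputs in CHR($C$) if and only if some path does not belong to $\mathcal K$. One algorithm works for all such classes.*

*Proof.* Suppose that the path on $k$ vertices is not in $\mathcal K$, and fix a $\mathcal K$-input. By Theorem 3.3, no reachable state has such a path in its variable graph. Encode a state as a graph with the following vertices:

- one for each variable, with a common label;
- one for each constraint occurrence $o$, labelled by its location (goal or store) and by the constraint with its variables replaced by placeholders;
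- one for the $j$-th placeholder of each $o$, labelled $j$ and adjacent to $o$ and to the variable that fills it.

Only finitely many labels occur. Deleting the variable vertices leaves a disjoint union of stars. Hence a simple path has at most three consecutive non-variable vertices, and its variables form a simple path in the variable graph. So it has fewer than $4k$ vertices. A labelled embedding of the graph of $a$ into that of $b$ shows $a\sqsubseteq b$. By Ding's theorem, every infinite run therefore contains a state $a$ and a later state $b\sqsupseteq a$.

The algorithm builds the tree of $\leadsto$-runs, and cuts a branch as soon as its last state is above an earlier one (cf. Finkel and Schnoebelen 2001). The order is decidable and each state has finitely many computable successors, so the construction stops by König's lemma. If no branch is cut, there is no infinite run. If one is cut, Lemma 3.2 lets us repeat the segment between the two states forever. By Theorem 3.3 this decides divergence.

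Suppose now that $\mathcal K$ contains every path. Take a deterministic Turing machine with a one-way infinite tape, started on blanks. A right move $(q,a)\mapsto(q',a')$ becomes

$$
\begin{aligned}
\mathit{next}(X,Y)\setminus q(X),a(X)&\iff a'(X),q'(Y)\\
q(X),a(X),\mathit{last}(X)&\iff a'(X),\mathit{next}(X,Y),\mathit{blank}(Y),\mathit{last}(Y),q'(Y).
\end{aligned}
$$

A left move becomes the first rule with $\mathit{next}(Y,X)$ in place of $\mathit{next}(X,Y)$. From the goal $q_0(X),\mathit{blank}(X),\mathit{last}(X)$, the rule applications are exactly the steps of the machine, and the variable graph is always a path. The goal diverges exactly when the machine does not halt. ∎

The positive part holds, with the same proof, for CHR($F$) inputs whose reachable terms also have bounded depth. It allows unboundedly many variables. For example, it covers all CHR($C$) programs with unary constraints in which no body equates two variables.

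A range-restricted program creates no variables, so its variable graphs have at most $|\mathrm{Var}(G)|$ vertices. This answers the question of Gabbrielli et al.

**Corollary 3.5.** *Divergence of range-restricted CHR($C$) under $\omega_t$ is decidable. Hence this language admits no termination preserving encoding of Turing machines.*

## 4 Range-restricted CHR($C$)

The algorithm above comes with no useful complexity bound. We now show that the history does not increase the complexity of divergence. We view the eager system as a Petri net whose outputs are polynomials in the marking, and adapt the induction of Rackoff (1978).

### 4.1 Polynomial nets

Let $\mathbb N_\omega=\mathbb N\cup\{\omega\}$. The element $\omega$ is greatest and absorbs addition, subtraction of integers, and multiplication by nonzero elements; also $0\cdot\omega=0$. Write $(a)_j=a(a-1)\cdots(a-j+1)$, with $(a)_0=1$. For $x\in\mathbb N_\omega^d$ and $\nu\in\mathbb N^d$, write $(x)_\nu=\prod_p(x_p)_{\nu_p}$.

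**Definition 4.1 (Polynomial net).** Let $d,h\ge1$ and $W\ge\max(2,h)$. A polynomial net with these parameters is a finite set of transitions $t=(u_t,f_t)$. Here $u_t\in\{0,\dots,W\}^d$, and each of the $d$ coordinates of $f_t(x)$ is a sum of at most $W$ terms $(x)_\nu$ with $\sum_p\nu_p\le h$, repetitions allowed.

The transition is enabled at a marking $x\in\mathbb N_\omega^d$ if $x\ge u_t$. Its *effect* there is $e_t(x)=f_t(x)-u_t$, and it leads to $x+e_t(x)$.

A *lasso* from $x$ is a pair $(\alpha,\beta)$ of transition sequences such that $\alpha\beta$ can be fired from $x$, the sequence $\beta$ is nonempty, and the effects along $\beta$ have a nonnegative sum in every coordinate. Its length is $|\alpha\beta|$.

Effects are monotone in the marking. So a lasso from $x$ is also a lasso from every $x'\ge x$. For the same reason $\alpha\beta\beta\cdots$ can be fired from $x$, and every marking on this run has a lasso. Conversely, by Dickson's lemma, every $x\in\mathbb N^d$ with an infinite run has a lasso.

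Write $a\equiv_k b$ if $a=b$ or $a,b\ge k$, and extend this to vectors coordinatewise.

**Lemma 4.2.** *A lasso from $x$ of length at most $L$ is a lasso from every $x'\equiv_{2LW}x$.*

*Proof.* The relation $\equiv_k$ is a congruence for addition and multiplication on $\mathbb N_\omega$. Also $(a)_j\ge a$ when $1\le j\le a$. Hence, for $k\ge h$, the relation $y\equiv_k y'$ implies $f_t(y)\equiv_k f_t(y')$.

Let $x_i$ and $x_i'$ be the markings after $i$ steps of the lasso. A step subtracts at most $W$ from a coordinate, so induction shows that the steps are enabled from $x'$ and that $x_i\equiv_{2LW-iW}x_i'$.

Fix a coordinate $p$. If the amounts produced in $p$ along $\beta$ are the same in both runs, so are the total effects. Otherwise some step of $\beta$ produces at least $LW$ in the run from $x'$, while all of $\beta$ consumes at most $LW$. In both cases the total effect is nonnegative. ∎

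The next proof uses a bound of Papadimitriou (1981). If a system of $r$ linear equations in $s$ unknowns, with integer coefficients and constants of absolute value at most $a$, has a solution in $\mathbb N^s$, then it has one with entries at most $s(ra)^{2r+1}$.

**Lemma 4.3 (Short lassos).** *Every marking that has a lasso has one of length at most $L$, where $\log L\le(d+h)^{O(d)}\log W$.*

*Proof.* Put $L_{-1}=1$ and $L_i=(2WL_{i-1})^{cd(d+h)}$, for a large enough absolute constant $c$. We show by induction that $L_i$ works for markings with at most $i$ finite coordinates. Then $L=L_d$ is as required.

Let $x$ have a lasso $(\alpha,\beta)$, and let its set $I$ of finite coordinates have size $i$. Put $K=2WL_{i-1}$ and $N=K^d$. Call a marking *small* if it is below $K$ on $I$ and equals $\omega$ elsewhere. There are at most $N$ small markings. Consider the run $\alpha\beta\beta\cdots$.

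*Case 1: some marking on the run is not small.* Let $y$ be the first one, so that $y_p\ge K$ for some $p\in I$. By cutting out repeated markings, we reach $y$ in at most $N$ steps. Let $y'$ be $y$ with $y_p$ replaced by $\omega$. Since $y$ has a lasso, so has $y'$, and by induction $y'$ has one of length at most $L_{i-1}$. As $y\equiv_K y'$, Lemma 4.2 makes it a lasso from $y$. So $x$ has a lasso of length at most $N+L_{i-1}$.

*Case 2: all markings on the run are small.* The total effect of $\beta$ on $I$ is zero, since otherwise repeating $\beta$ would make a coordinate unbounded. So $\beta$ is a closed walk through small markings. We may shorten $\alpha$ to at most $N$ steps. At a small marking, every finite entry of an effect has absolute value at most $A=WK^h$.

Let $J$ be the set of coordinates on which the total effect of $\beta$ is finite. Mark the first step of $\beta$ that leaves each visited marking. For each coordinate outside $J$, also mark one step with effect $\omega$ there. As long as possible, delete from the walk a simple cycle of consecutive unmarked steps.

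The remaining closed walk $\beta_0$ contains all marked steps, so it is nonempty and visits all markings of $\beta$. It starts with a marked step, and each marked step is followed by fewer than $N$ consecutive unmarked ones. Thus $|\beta_0|\le(N+d)N$.

Let $b$ be the effect of $\beta_0$ on $J$, and let $v_1,\dots,v_M$ be the distinct effects on $J$ of the deleted cycles. Then $M\le(2NA+1)^d$, and the system

$$b+\sum_j\lambda_jv_j\ge0$$

has a solution in natural numbers. With slack variables it has at most $d$ equations and $M+d$ unknowns, with entries bounded by $(N+d)NA$. By Papadimitriou's bound it has a solution with $\sum_j\lambda_j\le K^{O(d(d+h))}$.

For each $j$, insert into $\beta_0$, at a marking they share, $\lambda_j$ copies of a deleted cycle with effect $v_j$. The resulting closed walk has nonnegative effect on $J$ and effect $\omega$ outside $J$. We obtain a lasso of length $K^{O(d(d+h))}$. ∎

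**Lemma 4.4.** *Whether a marking in $\mathbb N^d$ has an infinite run can be decided in space polynomial in the size of the net and in $(d+h)^d\log W$.*

*Proof.* Take $L$ from Lemma 4.3 and put $K=2LW$. By Lemmas 4.2 and 4.3, a marking $x\in\mathbb N^d$ has an infinite run exactly when the coordinatewise minimum $\min(x,K)$ has one.

Consider the finite system on $\{0,\dots,K\}^d$ that takes this minimum after every step. A marking with an infinite run in the net always has a successor in this system with the same property. Conversely, an infinite run of this system gives one of the net by monotonicity. So it suffices to guess a cycle reachable from $\min(x,K)$, storing two markings at a time, and to apply Savitch's theorem. ∎

### 4.2 Complexity of divergence

**Lemma 4.5.** *Let $P$ be a range-restricted CHR($C$) program and $G$ a goal, of total size $n$ and maximal arity $k$. For each of $\omega_t$ and $\omega_o$, one can build in exponential time a polynomial net with $d\le n^{k+O(1)}$, $h\le n$ and $W\le n^{O(n)}$, and a marking that has an infinite run exactly when $G$ diverges.*

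*Proof.* Let $D$ consist of the constants of $P$ and $G$ and the variables of $G$. Let $\mathcal A$ be the set of all equations and CHR constraints over $D$, using the predicate symbols of the input. The net has:

- a goal place for each element of $\mathcal A$;
- a store place for each CHR constraint in $\mathcal A$;
- a place for each pair $(X,s)\in\mathrm{Var}(G)\times D$.

The last places encode the idempotent substitution $\sigma$ computed so far, by one token on each $(X,X\sigma)$. A marking with multisets $\hat G,\hat S$ in its goal and store places represents the state $(\hat G\sigma,\hat S\sigma)$. Initially $\hat G=G$, the store is empty and $\sigma$ is the identity.

Call $(r,c_1,\dots,c_m)$, with all $c_i\in\mathcal A$, a *$\sigma$-match* if $c_1\sigma,\dots,c_m\sigma$ matches $r$. By range restriction, its body consists of elements of $\mathcal A$ fixed by $\sigma$. At a marking $x$, the number of ways to choose distinct stored occurrences of $c_1,\dots,c_m$ is $(x)_\nu$, where $\nu$ gives the multiplicities of the store places in this sequence.

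For every $\sigma$ we have the following transitions. Each consumes the code of $\sigma$, and puts it back unless stated otherwise.

1. For each equation $e\in\mathcal A$ such that $e\sigma$ has an idempotent mgu $\mu$: consume $e$ and produce the code of $\sigma\mu$ instead. For each $\sigma\mu$-match of a propagation rule that is not a $\sigma$-match, add $(x)_\nu$ copies of its body to the goal.
2. For each CHR constraint $c\in\mathcal A$: move $c$ from the goal to the store. For each $\sigma$-match of a propagation rule and each $j$ with $c_j=c$, add $(x)_{\nu'}$ copies of its body, where $\nu'$ counts the $c_i$ with $i\ne j$.
3. For each $\sigma$-match of a consuming rule: consume $c_1,\dots,c_m$ from the store, put back those matched by $H^k$, and add the body.

On represented states, these are exactly the steps of Definition 3.1, so Theorem 3.3 applies. For $\omega_o$, omit the added bodies in 1 and 2 and use 3 for all rules; this gives an ordinary Petri net. The bounds hold because $|D|\le n$ and there are $n^{O(n)}$ substitutions and matches. ∎

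For the lower bounds we use three known results on *coverability*, the question whether a given place of a Petri net can become marked.

- It is EXPSPACE-hard (Lipton 1976).
- In a net of size $s$, a shortest covering run has length at most $2^{2^{O(s\log s)}}$ (Rackoff 1978).
- It is 2EXPSPACE-hard for *transducer-defined* nets (Baumann et al. 2020). Here the places are the words of length $l$ over an alphabet. The input gives the place $w_0$ of the single initial token, the target place $w_f$, and three finite automata that read tuples of words letter by letter. These automata define the transitions $w\to w'$, $\;w\to w'+w''$ and $w+w'\to w''$.

**Theorem 4.6.** *Under both $\omega_t$ and $\omega_o$, divergence of range-restricted CHR($C$) is 2EXPSPACE-complete. It is EXPSPACE-complete for every fixed bound on the arity, and for propositional CHR.*

*Proof.* The upper bounds follow from Lemmas 4.4 and 4.5, since $d$ is exponential in general and polynomial for bounded arity. The lower bounds use no propagation rule, so they hold for both semantics.

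Given a transducer-defined net, choose $m$ of polynomial size so that, with $\ell=2^m-1$, a shortest covering run has at most $2^{2^\ell}$ steps. We first generate fuel by the following rules, for $0\le i<\ell$:

$$
\begin{aligned}
\mathit{gen}(i)&\iff \mathit{out}(i),\mathit{gen}(i+1) & x(i)&\iff y(i),z(i)\\
\mathit{out}(i),y(i)&\iff \mathit{in}(i) & \mathit{in}(i)\setminus z(i)&\iff z'(i),x(i+1)\\
\mathit{in}(i)&\iff \mathit{out}(i) & \mathit{out}(i)\setminus z'(i)&\iff z(i).
\end{aligned}
$$

A level is written as $m$ binary arguments. Each displayed rule stands for $m$ range-restricted rules, in which $i$ is $(X_1,\dots,X_j,0,1,\dots,1)$ and $i+1$ is $(X_1,\dots,X_j,1,0,\dots,0)$.

Start from $\mathit{gen}(0),x(0),x(0)$. From $k$ copies of $x(i)$ the rules can produce $k^2$ copies of $x(i+1)$, so they can produce $2^{2^\ell}$ copies of $x(\ell)$.

These rules fire only finitely often. Indeed, suppose that finitely many $x(i)$ are ever produced. Then the single control constraint of level $i$ switches between $\mathit{out}(i)$ and $\mathit{in}(i)$ finitely often. While it does not switch, the finitely many $z(i)$ and $z'(i)$ move in one direction only. So finitely many $x(i+1)$ are produced, and induction applies.

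Represent a token on $w$ by $\mathit{tok}(w)$, with $l$ arguments. For the third automaton, use constraints $\mathit{run}_{q,j}$ with $3j$ arguments, for $0\le j\le l$, and the rules

$$
\begin{aligned}
x(\ell)&\iff \mathit{run}_{q,0}&&q\text{ initial},\\
\mathit{run}_{q,j}(\bar U,\bar V,\bar Z)&\iff \mathit{run}_{q',j+1}(\bar Ua,\bar Vb,\bar Zc)&&q\xrightarrow{(a,b,c)}q',\ j<l,\\
\mathit{run}_{q,l}(\bar U,\bar V,\bar Z),\mathit{tok}(\bar U),\mathit{tok}(\bar V)&\iff \mathit{tok}(\bar Z)&&q\text{ accepting}.
\end{aligned}
$$

Treat the other two automata likewise. Finally, add $\mathit{tok}(w_0)$ to the goal and the rule $\mathit{tok}(w_f)\iff\mathit{tok}(w_f)$ to the program. All other rules fire finitely often, and there is enough fuel for a shortest covering run. So the goal diverges exactly when $w_f$ is coverable.

For propositional CHR, start from an ordinary net. Now $\ell$ can be taken polynomial, so each level gets its own nullary symbols. Each transition becomes a rule that also consumes one $x(\ell)$. ∎

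Termination analysis usually asks about all goals at once. For propositional programs this is much easier.

**Theorem 4.7.** *Whether a propositional program has a diverging goal under $\omega_t$ is decidable in polynomial time.*

*Proof.* Constraints outside the set $\mathcal A$ determined by the program do not affect divergence, and the net of Lemma 4.5 has polynomial size.

Some goal diverges exactly when $\vec\omega=(\omega,\dots,\omega)$ has a lasso. One direction is monotonicity. For the other, Lemma 4.2 gives a lasso from every marking that is at least $K$ everywhere, for a suitable $K$. Such a marking is reached from the goal with $2K$ copies of each element of $\mathcal A$, by introducing $K$ copies of each CHR constraint.

Every transition is enabled at $\vec\omega$ and fixes it. So we must decide whether $\sum_t\lambda_te_t(\vec\omega)\ge0$ has a nonzero solution in natural numbers.

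Start with the set $U$ of all transitions. Let $J$ be the set of coordinates on which $e_t(\vec\omega)$ is finite for all $t\in U$. By linear programming, replace $U$ by the union of the supports of the rational $\lambda\ge0$ that are supported in $U$ and satisfy the inequality on $J$. Repeat until $U$ is stable.

The support of a solution always stays inside $U$. Conversely, if the stable $U$ is nonempty, a sum of witnesses has support exactly $U$. Its effect is nonnegative on $J$ and $\omega$ elsewhere, so a multiple of it is a solution. ∎

## 5 Propositional CHR

A computation that runs forever may ignore pending instances, but one that terminates successfully must fire them all. So if $a$ and $b$ are never removed, the rule $a,b\Longrightarrow c$ multiplies exactly. This is enough for universal computation.

Below, $\#a$ is the number of copies of $a$ in the goal and the store together.

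### 5.1 Computing with the history

We use the theorem of Davis, Putnam, Robinson and Matiyasevich (Matiyasevich 1970): every recursively enumerable relation on $\mathbb N$ is, effectively, a projection of the set of zeros in natural numbers of an integer polynomial.

**Theorem 5.1 (Universality).** *For every partial computable $f:\mathbb N\to\mathbb N$ one can construct a propositional program, with no built-ins and at most two heads per rule, with the following properties. From the goal consisting of $\mathit{one}$ and $n$ copies of $u_0$:*

1. *if a final configuration is reached, then $f(n)$ is defined and the store contains exactly $f(n)$ copies of $w_1$;*
2. *if $f(n)$ is defined, then every reachable configuration can reach a final one.*

*Proof.* Take a Diophantine representation of the graph of $f$, and introduce unknowns for copies and intermediate products. We obtain integer polynomials $E_1,\dots,E_m$ in $x_0,\dots,x_k$, whose monomials are products of at most two distinct unknowns, such that $f(x_0)=x_1$ exactly when all $E_j$ vanish for some $x_2,\dots,x_k\in\mathbb N$.

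Substitute $u_0$ for $x_0$ and $u_i-v_i$ for $x_i$, $i\ge1$. Multiply the constant terms by a symbol $\mathit{one}$, and expand. For each nonzero term $\gamma\cdot H$ of $E_j$, add a propagation rule whose head consists of the one or two distinct symbols of the monomial $H$. Its body is $\gamma$ copies of $p_j$ if $\gamma>0$, and $-\gamma$ copies of $\bar p_j$ otherwise.

For all $j$, all $1\le i\le k$ and all $s\in\{p_1,\bar p_1,\dots,p_m,\bar p_m\}$, add

$$p_j,\bar p_j\iff\mathit{true},\qquad s\iff s,u_i,w_i,\qquad s,w_i\iff s,v_i .$$

Every reachable configuration satisfies $\#w_i=\#u_i-\#v_i$. Call it *settled* if its goal is empty and no instance is pending. The heads of propagation rules are never removed. So, in a settled configuration, the rule with head $H$ has fired a number of times equal to the value of $H$ at the current counts. The consuming rules do not change $\#p_j-\#\bar p_j$. Hence every reachable settled configuration satisfies

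$$\#p_j-\#\bar p_j=E_j(n,\#w_1,\dots,\#w_k)\qquad(1\le j\le m).\tag{1}$$

A configuration is final exactly when it is settled and contains no $p_j$ or $\bar p_j$. With (1), this proves the first claim.

For the second, note that any configuration can be settled without consuming rules. Introduce the goal, fire the pending instances, and introduce their bodies, which enable no propagation rule. If the result is not final, it contains some $s$. The last two kinds of rules reproduce $s$, so we can use them to move $(\#w_1,\dots,\#w_k)$ to a solution of the system. Settle again. By (1) the counts of $p_j$ and $\bar p_j$ now agree for every $j$, and cancelling them gives a final configuration. ∎

Thus no choice made by this program causes failure, gives a wrong answer or makes the answer unreachable. By Corollary 3.5, no effective construction can also guarantee that all computations terminate whenever $f(n)$ is defined.

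### 5.2 The boundary for convergence

One propagation rule already suffices for undecidability. The zero test in the next proof is that of Lasota (2022), which builds on Czerwiński et al. (2019). It needs a supply of tokens whose size is an exact product, and the history provides one for arbitrary factors.

**Theorem 5.2.** *Under $\omega_t$ there is a weak termination preserving encoding of Turing machines into propositional programs whose only propagation rule is $a,b\Longrightarrow d,d$. In particular, convergence is undecidable for these programs.*

*Proof.* It suffices to encode a machine with two counters $x,y$, initially zero (Minsky 1967). The goal is $s$, and the program contains

$$s\iff s,a,z\qquad s\iff s,b,c\qquad s\iff \mathit{start}\qquad a,b\Longrightarrow d,d\qquad d\iff d,$$

where $\mathit{start}$ labels the first instruction. An instruction $q$ that increments $x$ and goes to $q'$ becomes $q,z\iff q',x$. An instruction $q$ that decrements $x$ and goes to $q'$ if $x>0$, and otherwise goes to $q''$, becomes

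$$
\begin{aligned}
q,x&\iff q',z & q,c&\iff q_1\\
q_1,y,d&\iff q_1,x & q_1&\iff q_2\\
q_2,z,d&\iff q_2,y & q_2&\iff q_3\\
q_3,y,d&\iff q_3,z & q_3&\iff q_4\\
q_4,x,d&\iff q_4,y & q_4&\iff q''.
\end{aligned}
$$

The symbols $q_1,\dots,q_4$ are private to $q$. For instructions on $y$, exchange $x$ and $y$. Finally, add $q\iff q$ for every instruction label other than $\mathit{halt}$.

Let $A=\#a$ and $B=\#b$ once $s$ has disappeared. From then on $\#x+\#y+\#z=A$. Call a passage through $q_1,\dots,q_4$ a *test*. Each test consumes a $c$, so there are at most $B$ tests.

Suppose that a test starts with counts $(\xi,\eta,\zeta)$ of $(x,y,z)$. Its first two phases consume at most $\eta+\zeta=A-\xi$ copies of $d$. Its last two phases consume at most the number of $y$'s and $x$'s present after the second phase, hence at most $A$. So a test consumes at most $2A$ copies. Equality holds exactly when $\xi=0$ and each phase moves all its tokens. In that case the counts go from $(0,\eta,\zeta)$ to $(\eta,\zeta,0)$ and back to $(0,\eta,\zeta)$.

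In a final configuration the control is at $\mathit{halt}$, exactly $2AB$ copies of $d$ have been produced, and none remains. So every test has consumed $2A$ copies. All tests were therefore correct, and the machine halts.

Conversely, suppose that the machine halts. Let $A$ bound the sum of its counters, and let $B$ be the number of times it takes a zero branch. Generate these values, fire all propagation instances, and follow the machine, running every phase to completion. This reaches a final configuration. ∎

The restriction is sharp. The remaining cases reduce to reachability of a dead marking in a Petri net. This problem is polynomially equivalent to reachability (Cheng et al. 1995), and hence Ackermann-complete (Leroux and Schmitz 2019; Czerwiński and Orlikowski 2021; Leroux 2021).

**Theorem 5.3.** *Convergence of range-restricted CHR($C$) is decidable, and Ackermann-complete, under $\omega_o$. The same holds under $\omega_t$ when all propagation rules are single-headed.*

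*Proof.* Take the Petri net for $\omega_o$ from Lemma 4.5. Add a place that is marked initially and read by every transition. For each $\sigma$ and each equation $e$ such that $e\sigma$ has no unifier, add a transition that reads the code of $\sigma$, consumes $e$ and empties the new place. The reachable dead markings now correspond to the reachable final configurations.

Under $\omega_t$ with single-headed propagation rules, split the store place of $c$ into places $(c,R)$, where $R$ is the set of propagation rules already fired on that occurrence. A constraint is introduced with $R=\emptyset$. A propagation rule $r$ requires $r\notin R$ and adds $r$ to $R$. Consuming rules ignore these sets and preserve those of kept constraints. Both nets have exponential size, which gives the upper bound.

Conversely, a Petri net is a propositional program of consuming rules, once every transition is made to read a common control token. Its dead markings are the final configurations. ∎

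**Corollary 5.4.** *Range-restricted CHR($C$) admits a weak termination preserving encoding of Turing machines under $\omega_t$, and none under $\omega_o$. Under $\omega_t$, no computable translation that preserves and reflects convergence maps propositional CHR into single-headed CHR($C$), or into range-restricted CHR($C$) with single-headed propagation rules.*

*Proof.* Combine Theorems 5.2 and 5.3 with the decidability of convergence for single-headed CHR($C$) (Gabbrielli et al. 2010, Section 4). ∎

This proves the conjecture of Gabbrielli et al. for the semantics in which it was posed, and shows that it fails once the history is present. Under $\omega_t$, it also separates their two fragments in the direction they expected.

## 6 Conclusions

For range-restricted programs, the propagation history leaves the complexity of divergence unchanged, while it takes convergence from decidable to undecidable. Propositional CHR under $\omega_t$ is thus a language that computes every partial computable function and in which termination of all computations is decidable.

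The closest earlier work is that of Gabbrielli et al. (2010). Betz (2007) related ground CHR to Petri nets. Sneyers (2008) showed that propositional CHR is Turing complete under the refined semantics, where the order of rules provides a test for absence; our encodings assume no order of execution. The set of unfired instances is the token store of Abdennadher (1997). Voets et al. (2007) and Pilozzi and De Schreye (2008) gave sufficient conditions for termination with propagation rules, whereas our tests are complete for their classes. Van Weert (2008) removes the history of many rules as a compiler optimization under the refined semantics. Betz et al. (2010) avoid it by a semantics with different termination behaviour.

Bounds on path length have been used to obtain well-quasi-orders for the $\pi$-calculus (Meyer 2008) and for graph rewriting (König and Stückrath 2014). Theorem 3.3 is what makes this idea applicable here, since it lets us put no condition on the graph formed by the history.

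Nets with marking-dependent arcs go back to Valk (1978) and Dufourd et al. (1998), and the contrast between decidable termination and undecidable reachability is known for them. Bonnet et al. (2012) extended Rackoff's method to coverability and boundedness of strongly increasing affine nets. Section 4.1 follows the same method for termination with polynomial outputs. The notion of computation in Theorem 5.1 is modelled on stable computation in population protocols and chemical reaction networks, which yields only semilinear predicates and functions (Angluin et al. 2006; Chen et al. 2014).

Table 1 summarizes the situation. We have not determined the complexity of the decidable cases of Theorem 3.4 beyond range-restricted programs.

| Language | Semantics | Divergence | Convergence |
|---|---|---|---|
| Propositional | $\omega_o$ | EXPSPACE-complete | Ackermann-complete |
| Propositional | $\omega_t$ | **EXPSPACE-complete** | **undecidable** |
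| Range-restricted CHR($C$) | $\omega_o$ | decidable, **2EXPSPACE-complete** | **Ackermann-complete** |
| The same, with single-headed propagation | $\omega_t$ | **2EXPSPACE-complete** | **Ackermann-complete** |
| Range-restricted CHR($C$) | $\omega_t$ | **2EXPSPACE-complete** | **undecidable** |
| CHR($C$) with bounded paths | $\omega_t$ | **decidable** | **undecidable** |
| CHR($C$) | both | undecidable | undecidable |

*Table 1. Termination problems for multi-headed CHR. Results of this paper are in bold.*

## References

Abdennadher, S. 1997. Operational semantics and confluence of constraint propagation rules. *CP*, LNCS 1330, 252–266.

Angluin, D., Aspnes, J. and Eisenstat, D. 2006. Stably computable predicates are semilinear. *PODC*.

Baumann, P., Majumdar, R., Thinniyam, R. S. and Zetzsche, G. 2020. The complexity of bounded context switching with dynamic thread creation. *ICALP*, LIPIcs 168, 111:1–111:16.

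Betz, H. 2007. Relating coloured Petri nets to Constraint Handling Rules. *4th Workshop on CHR*.

Betz, H., Raiser, F. and Frühwirth, T. 2010. A complete and terminating execution model for Constraint Handling Rules. *TPLP* 10, 597–610.

Bonnet, R., Finkel, A. and Praveen, M. 2012. Extending the Rackoff technique to affine nets. *FSTTCS*, LIPIcs 18, 301–312.

Chen, H.-L., Doty, D. and Soloveichik, D. 2014. Deterministic function computation with chemical reaction networks. *Natural Computing* 13.

Cheng, A., Esparza, J. and Palsberg, J. 1995. Complexity results for 1-safe nets. *Theoretical Computer Science* 147.

Czerwiński, W., Lasota, S., Lazić, R., Leroux, J. and Mazowiecki, F. 2019. The reachability problem for Petri nets is not elementary. *STOC*.

Czerwiński, W. and Orlikowski, Ł. 2021. Reachability in vector addition systems is Ackermann-complete. *FOCS*.

Di Giusto, C., Gabbrielli, M. and Meo, M. C. 2009. Expressiveness of multiple heads in CHR. *SOFSEM*.

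Ding, G. 1992. Subgraphs and well-quasi-ordering. *Journal of Graph Theory* 16, 489–502.

Duck, G. J., Stuckey, P. J., García de la Banda, M. and Holzbaur, C. 2004. The refined operational semantics of Constraint Handling Rules. *ICLP*.

Dufourd, C., Finkel, A. and Schnoebelen, Ph. 1998. Reset nets between decidability and undecidability. *ICALP*.

Finkel, A. and Schnoebelen, Ph. 2001. Well-structured transition systems everywhere! *Theoretical Computer Science* 256.

Frühwirth, T. 1998. Theory and practice of Constraint Handling Rules. *Journal of Logic Programming* 37, 95–138.

Gabbrielli, M., Mauro, J., Meo, M. C. and Sneyers, J. 2010. Decidability properties for fragments of CHR. *TPLP* 10. arXiv:1007.4476.

König, B. and Stückrath, J. 2014. A general framework for well-structured graph transformation systems. *CONCUR*.

Lasota, S. 2022. Improved Ackermannian lower bound for the Petri nets reachability problem. *STACS*. arXiv:2105.08551.

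Leroux, J. 2021. The reachability problem for Petri nets is not primitive recursive. *FOCS*.

Leroux, J. and Schmitz, S. 2019. Reachability in vector addition systems is primitive-recursive in fixed dimension. *LICS*.

Lipton, R. 1976. *The reachability problem requires exponential space.* Technical Report 62, Yale University.

Matiyasevich, Yu. 1970. Enumerable sets are Diophantine. *Doklady Akademii Nauk SSSR* 191.

Meyer, R. 2008. On boundedness in depth in the π-calculus. *IFIP TCS*.

Minsky, M. 1967. *Computation: Finite and Infinite Machines.* Prentice-Hall.

Papadimitriou, C. H. 1981. On the complexity of integer programming. *Journal of the ACM* 28, 765–768.

Pilozzi, P. and De Schreye, D. 2008. Termination analysis of CHR revisited. *ICLP*.

Rackoff, C. 1978. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 223–231.

Sneyers, J. 2008. Turing-complete subclasses of CHR. *ICLP*.

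Valk, R. 1978. Self-modifying nets, a natural extension of Petri nets. *ICALP*.

Van Weert, P. 2008. Optimization of CHR propagation rules. *ICLP*.

Voets, D., Pilozzi, P. and De Schreye, D. 2007. A new approach to termination analysis of Constraint Handling Rules. *4th Workshop on CHR*.
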